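\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sj}{\mathsf{j}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{A short proof of the jet characterization of weightings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loizides and Meinrenken characterized the graded subbundles $Q\subset T_rM$ that arise from weightings by three conditions. We give a short proof of their theorem, using only Taylor's formula and the inverse function theorem. The proof also shows that the third condition, on lifts of vector fields, follows from the other two.
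\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A weighting of a manifold $M$ along a submanifold $N$ specifies an order of vanishing along $N$ in which different coordinates may count with different weights. The notion is due to Melrose \cite{mel} and to Loizides--Meinrenken \cite{lm}. A weighting of order $r$ can be encoded in a graded subbundle $Q$ of the bundle $T_rM$ of $r$-jets of curves: a jet belongs to $Q$ if each weighted coordinate vanishes along it to at least the order given by its weight.

As an example, take $M=\R^2$ with coordinates $x,y$, and give $x$ the weight $1$ and $y-x^2$ the weight $3$. Writing $x^{(j)},y^{(j)}$ for the Taylor coefficients of a curve, the equations of $Q\subset T_3\R^2$ are
\[ x^{(0)}=y^{(0)}=y^{(1)}=0,\qquad y^{(2)}-(x^{(1)})^2=0.\]
One finds the weighted coordinate $y-x^2$ by erasing the superscripts in the last equation. We will see that weighted coordinates can always be found in this way, one degree at a time.

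By \cite[Theorem 8.4]{lm}, a graded subbundle $Q$ comes from a weighting exactly when (i) it is invariant under the action of $TM$, (ii) its tangent spaces are modules over $\AA_r=\R[\epsilon]/(\epsilon^{r+1})$, and (iii) they are spanned by lifts of vector fields tangent to $Q$. The proof of sufficiency in \cite[Section 10]{lm} is built on (iii). It involves filtrations of vector fields and of differential operators, the action of a nilpotent group, a normal ordering of differential operators, and a construction of privileged coordinates in the manner of Bella\"iche \cite{bel} and Choi--Ponge \cite{cp}.

Theorem \ref{th:main} below says that (i) and (ii) already suffice, and its proof needs none of these tools. We write $Q$ locally as a graph, differentiate one of its equations, and compose with $\epsilon$. This shows that the equation involves only the leading Taylor coefficients of the other coordinates, so that erasing superscripts gives the required change of coordinates. The computation is Lemma \ref{lem:step}.

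The closest later work is a different criterion due to Gootjes-Dreesbach \cite[Theorem 2.2.10]{gd}, of which Meinrenken gives a short proof in \cite[Theorem 6.1]{mei}. It assumes that the vanishing ideal of $Q$ is generated by lifts of suitable functions on $M$, and it selects weighted coordinates from among these functions. Under conditions (i)--(iii) no such functions are given, and the difficulty is to produce them. That criterion is in turn a quick consequence of our result; see Section \ref{subsec:app}.

The material of Section \ref{sec:weightings} is known, and is proved here to keep the paper self-contained. The linear algebra in Section \ref{subsec:adapted} has counterparts in \cite{lm,mei}, and the idea of improving coordinates by polynomial corrections goes back at least to \cite{bel}. To our knowledge, the argument of Lemma \ref{lem:step} and the redundancy of (iii) are new.

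\section{Weightings as subbundles of the $r$-th tangent bundle}\label{sec:weightings}
\subsection{Definitions}
Throughout, $r\ge 1$, submanifolds are embedded, and $N\subset M$ is a closed submanifold. A \emph{weighting of order $r$ along $N$} is a filtration by sheaves of ideals
\[ C^\infty_M=C^\infty_{M,(0)}\supset C^\infty_{M,(1)}\supset\cdots,\]
all equal to $C^\infty_M$ over $M-N$, with the following local form. Near each point of $N$ there are coordinates $x_1,\ldots,x_n$ and integers $0\le w_a\le r$ such that $N$ is the zero set of the $x_a$ with $w_a>0$, and $C^\infty_{M,(i)}$ is generated by the monomials $x^s$ with $s\cdot w=\sum_a s_aw_a\ge i$. Such $x_a$ are called \emph{weighted coordinates}.

\subsection{Higher tangent bundles}
Let $T_rM=J^r_0(\R,M)$. It contains $M$ as the jets of constant curves. A function $f$ on $M$ has lifts $f^{(j)}$ to $T_rM$, defined by
\[ f(\gamma(t))=\sum_{j=0}^r f^{(j)}(\sj^r_0\gamma)\,t^j+O(t^{r+1});\]
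we put $f^{(j)}=0$ for $j<0$. Coordinates $x_a$ on $U\subset M$ give coordinates $x_a^{(j)}$ on $T_rU$. Rescaling the parameter of a curve by $t\in\R$ defines a map $\kappa_t\colon T_rM\to T_rM$ with $\kappa_t^*f^{(j)}=t^jf^{(j)}$, and $\kappa_0$ is the base projection. A \emph{graded subbundle along $N$} is a submanifold $Q\subset T_rM$ that is invariant under all $\kappa_t$ and has $Q\cap M=N$.

Conditions (i)--(iii) refer to the following standard structures; see \cite[Sections 7, 8]{lm} and \cite{mor1,mor2}.
\begin{enumerate}
\item A vector $v\in T_mM$ acts on the fiber of $T_rM$ over $m$ by adding $v(x_a)$ to $x_a^{(r)}$, leaving the other coordinates unchanged.
\item The algebra $\AA_r=\R[\epsilon]/(\epsilon^{r+1})$ acts on the tangent spaces of $T_rM$ (the Koszul action), with
\begin{equation}\label{eq:eps}
\dd f^{(j)}\circ\epsilon=\dd f^{(j-1)}.
\end{equation}
Thus $\epsilon$ takes $\p/\p x_a^{(j)}$ to $\p/\p x_a^{(j+1)}$, or to zero if $j=r$.
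\item A vector field $X$ on $M$ has lifts $X^{(-j)}$, $0\le j\le r$, given by
\begin{equation}\label{eq:lift}
\Big(\sum_a\chi_a\frac{\p}{\p x_a}\Big)^{(-j)}=\sum_a\sum_{k=j}^r\chi_a^{(k-j)}\frac{\p}{\p x_a^{(k)}}.
\end{equation}
\end{enumerate}

\subsection{The subbundle of a weighting}
The subbundle \emph{corresponding to} a weighting $\W$ of order $r$ is the set $Q_\W\subset T_rM$ cut out by the lifts $f^{(j)}$, where $f$ is a section of $C^\infty_{M,(i)}$ and $j<i\le r$. (Because of cutoff functions, it is immaterial whether one uses local or global sections.) For coordinates $x_a$ on $U$ and integers $0\le w_a\le r+1$, we define the \emph{standard model}
\[ Q_{x,w}=\{x_a^{(j)}=0\ \text{ for all } j<w_a\}\subset T_rU.\]

The next lemma is a form of \cite[Theorem 7.2(c)]{lm}; see also the weighted paths of \cite[Appendix A]{hud}.

\begin{lemma}\label{lem:curves}
A function $f\in C^\infty(U)$ lies in the ideal generated by the monomials $x^s$ with $s\cdot w\ge i$ if and only if $f(\gamma(t))=O(t^i)$ for all curves with $\sj^r_0\gamma\in Q_{x,w}$.
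\end{lemma}
\begin{proof}
These are the curves with $x_a(\gamma(t))=O(t^{w_a})$, and along them $x^s=O(t^{s\cdot w})$. This gives one direction. For the other, a partition of unity allows us to work near a point of $U$. Write $x=(x',x'')$, where $x''$ are the coordinates of positive weight. Where $x''\neq 0$ the ideal contains $1$. Near a point with $x''=0$, Taylor's formula gives
\[ f\equiv\sum_{s\cdot w<i}f_s(x')\,(x'')^s\]
modulo the ideal. Evaluating on the curves $x_a=t^{w_a}y_a$ with constant $y_a$, we get $\sum_{s\cdot w<i} t^{s\cdot w}f_s(y')(y'')^s=O(t^i)$ for all $y''$. Hence all $f_s$ vanish.
\end{proof}

\begin{proposition}\label{prop:local}
A graded subbundle $Q\subset T_rM$ along $N$ corresponds to a weighting of order $r$ if and only if every point of $N$ lies in a chart $U$ with $Q\cap T_rU=Q_{x,w}$ and all $w_a\le r$. The weighting is then unique, and is given by
\begin{equation}\label{eq:recover}
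C^\infty_{M,(i)}=\{f\ |\ f(\gamma(t))=O(t^i)\text{ whenever }\sj^r_0\gamma\in Q\}.
\end{equation}
\end{proposition}
\begin{proof}
Given a weighting, $Q_\W$ has no points over $M-N$. In weighted coordinates we have $Q_\W\cap T_rU=Q_{x,w}$: the inclusion $\subset$ holds since $x_a$ is a section of $C^\infty_{M,(w_a)}$, and $\supset$ follows from the lemma. The lemma then gives \eqref{eq:recover}.

Conversely, suppose $Q$ has such charts, and define a filtration by \eqref{eq:recover}. It is trivial over $M-N$. By the lemma it is a weighting, with the given charts as weighted coordinates. By the first paragraph, $Q_\W=Q$.
\end{proof}

Note that $\#\{a\,|\,w_a\le j\}$ is the rank of the degree $j$ part of $TQ|_N$. Hence the weight sequence is locally constant along $N$, and is constant exactly when these ranks are.

\section{A necessary and sufficient condition}
\subsection{Statement}
For a graded subbundle $Q\subset T_rM$ along $N$, consider the conditions
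\begin{enumerate}
\item[(i)] $Q$ is invariant under the action of $TM$;
\item[(ii)] $TQ$ is invariant under the action of $\AA_r$;
\item[(iii)] $TQ$ is spanned by those lifts $X^{(-j)}$ that are tangent to $Q$.
\end{enumerate}

\begin{theorem}\label{th:main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ corresponds to a weighting of order $r$;
\item[(b)] $Q$ satisfies \textup{(i)}, \textup{(ii)} and \textup{(iii)};
\item[(c)] $Q$ satisfies \textup{(i)} and \textup{(ii)}.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is the theorem of Loizides and Meinrenken. The implication (a)$\Rightarrow$(b) is seen in the standard model, as in \cite{lm}. Since $w_a\le r$, its equations do not involve the $x_a^{(r)}$, which gives (i). Its tangent bundle is spanned by the vector fields $\p/\p x_a^{(j)}=(\p/\p x_a)^{(-j)}$ with $j\ge w_a$, which gives (ii) and (iii). (If global vector fields are wanted in (iii), multiply $\p/\p x_a$ by a cutoff function; by \eqref{eq:lift} the lift remains tangent to $Q$.) The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is proved in Section \ref{sec:proof}.

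\subsection{Examples}
\begin{example}
Neither (i) nor (ii) follows from the remaining conditions. The subbundle $\{0\}\subset T_r\R$ satisfies (ii) and (iii) but not (i). The subbundle $\{x^{(1)}=0\}\subset T_2\R$ satisfies (i) and (iii) but not (ii).
\end{example}

\begin{example}
In \cite[Example 8.2]{lm} it is shown that the subbundle of $T_4\R^3$ over the origin with equations
\[ x_3^{(1)}=x_3^{(2)}=0,\qquad x_3^{(3)}=x_1^{(1)}x_2^{(2)}-x_1^{(2)}x_2^{(1)}\]
does not come from a weighting. It satisfies (i), so (ii) must fail. Indeed, if (ii) held, then differentiating the last equation and composing with $\epsilon$ would give the false relation $0=x_1^{(1)}\dd x_2^{(1)}-x_2^{(1)}\dd x_1^{(1)}$ on $TQ$. The obstruction is the presence of the non-leading coefficients $x_1^{(2)},x_2^{(2)}$ in the equation.
\end{example}

\subsection{Application: Vanishing ideals and intersections}\label{subsec:app}
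Two results of Gootjes-Dreesbach \cite{gd} follow at once. First, let $Q\subset T_rM$ be a closed submanifold whose vanishing ideal is generated by lifts $f^{(i)}$ with $i<r$, such that $f^{(j)}|_Q=0$ for all $j\le i$. Being the zero set of these lifts, $Q$ is graded and satisfies (i). Its tangent bundle is the common kernel of the $\dd f^{(i)}$, so (ii) follows from \eqref{eq:eps}. Hence $Q$ corresponds to a weighting.

Second, suppose that $Q_1,\ldots,Q_d\subset T_rM$ correspond to weightings, and that $Q=\bigcap Q_\alpha$ is a submanifold with $TQ=\bigcap TQ_\alpha$. Conditions (i) and (ii) pass to the intersection. So $Q$ corresponds to a weighting, whose weights may depend on the component of its base.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
Let $Q\subset T_rM$ be a graded subbundle along $N$ with $\epsilon\cdot TQ\subset TQ$, and let $m\in N$. We will find coordinates near $m$ in which $Q$ is a standard model. Condition (i) enters only at the very end.

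\subsection{Adapted coordinates}\label{subsec:adapted}
The maps $X|_m\mapsto X^{(-j)}|_m$, for $j=0,\ldots,r$, identify $T_m(T_rM)$ with a direct sum of $r+1$ copies of $T_mM$. On the $j$-th copy $\kappa_t$ acts as multiplication by $t^j$, and $\epsilon$ maps each copy but the last identically onto the next. Since $T_mQ$ is invariant under both,
\[ T_mQ=F_0\oplus\cdots\oplus F_r\qquad\text{with}\qquad F_0\subset\cdots\subset F_r\subset T_mM.\]
Choose a basis $e_a$ of $T_mM$ and integers $0\le w_a\le r+1$ such that $F_j$ is spanned by the $e_a$ with $w_a\le j$. Call coordinates $x_a$ \emph{adapted} if they are centered at $m$ and $\p/\p x_a|_m=e_a$. In adapted coordinates $T_mQ=T_mQ_{x,w}$. By the inverse function theorem, the functions
\begin{equation}\label{eq:coords}
x_b^{(k)},\qquad w_b\le k\le r,
\end{equation}
therefore restrict to coordinates on $Q$ near $m$.

\subsection{The inductive step}
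For $0\le i\le r+1$, consider the following property of adapted coordinates:
\begin{equation}\tag{$*_i$}
x_a^{(j)}=0\ \text{ on $Q$ near $m$, whenever } j<\min(w_a,i).
\end{equation}
Property $(*_0)$ always holds.

\begin{lemma}\label{lem:step}
Let $0\le i\le r$. If there are adapted coordinates satisfying $(*_i)$, then there are adapted coordinates satisfying $(*_{i+1})$.
\end{lemma}
\begin{proof}
We work near $m$. Fix an index $a$ with $w_a>i$, and write $x_a^{(i)}|_Q$ as a function $P$ of the coordinates \eqref{eq:coords}. We have $P\circ\kappa_t=t^iP$ for $|t|\le1$. Differentiating $i$ times at $t=0$ shows, as in \cite{gr}, that $P$ is a polynomial in the $x_b^{(k)}$ with $k>0$, of weighted degree $i$, with coefficients depending smoothly on the $x_b^{(0)}$. In particular, only variables with $k\le i$ occur, and so
\[ \dd x_a^{(i)}=\sum_{w_b\le k\le i}\frac{\p P}{\p x_b^{(k)}}\ \dd x_b^{(k)}\qquad\text{on } TQ.\]
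Since $\epsilon$ preserves $TQ$, we may compose with $\epsilon$. By \eqref{eq:eps},
\[ \dd x_a^{(i-1)}=\sum_{w_b\le k\le i}\frac{\p P}{\p x_b^{(k)}}\ \dd x_b^{(k-1)}\qquad\text{on } TQ.\]
By $(*_i)$, the left side vanishes, as do the terms with $k=w_b$. The remaining $\dd x_b^{(k-1)}$ are differentials of distinct coordinates \eqref{eq:coords}, hence are linearly independent. It follows that $\p P/\p x_b^{(k)}=0$ for $k>w_b$. That is,
\[ P=p\big((x_b^{(w_b)})_{w_b\le i}\big),\qquad\text{where}\quad p\big((t^{w_b}y_b)\big)=t^i\,p\big((y_b)\big).\]
Both $p$ and $\dd p$ vanish at the origin, because $x_a^{(i)}(m)=0$ and $\dd x_a^{(i)}$ vanishes on $T_mQ$.

Now erase the superscripts: define a function on $M$ near $m$ by
\[ g_a=p\big((x_b)_{w_b\le i}\big).\]
Let $q=\sj^r_0\gamma\in Q$ be close to $m$. For $w_b\le i$, property $(*_i)$ gives $x_b(\gamma(t))=t^{w_b}y_b(t)$, with $y_b$ smooth and $y_b(0)=x_b^{(w_b)}(q)$. Hence
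\[ g_a(\gamma(t))=t^i\,p(y(t))=t^iP(q)+O(t^{i+1}).\]
By $(*_i)$ and the definition of $P$, we also have $x_a(\gamma(t))=t^iP(q)+O(t^{i+1})$. Thus $(x_a-g_a)^{(j)}$ vanishes on $Q$ near $m$, for all $j\le i$.

Replace $x_a$ by $x_a-g_a$ for every $a$ with $w_a>i$, and keep the other coordinates. The new coordinates are adapted, since $g_a$ and $\dd g_a$ vanish at $m$, and they satisfy $(*_{i+1})$.
\end{proof}

\subsection{Conclusion}
By induction there are adapted coordinates satisfying $(*_{r+1})$, which says that $Q\subset Q_{x,w}$ near $m$. These two submanifolds have the same tangent space at $m$, so they coincide in some open neighborhood $V\subset T_rM$ of $m$ lying over the chart. Put $U=V\cap M$. Every point of $T_rU$ is moved into $V$ by $\kappa_t$ for small $t\neq0$, and both submanifolds are invariant under $\kappa_t$ and $\kappa_{1/t}$. Therefore
\[ Q\cap T_rU=Q_{x,w}\cap T_rU.\]
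Finally, assume (i). Then no $x_a^{(r)}$ vanishes identically on $Q\cap T_rU$, so all $w_a\le r$. By Proposition \ref{prop:local}, $Q$ corresponds to a weighting of order $r$. \qed

\begin{remark}
Without (i), the argument still gives standard models, now with weights $w_a\le r+1$. Applying Proposition \ref{prop:local} to the pre-image of $Q$ in $T_{r+1}M$, we see that weightings of order $r+1$ along $N$ are in bijection with the graded subbundles $Q\subset T_rM$ along $N$ satisfying the single condition $\epsilon\cdot TQ\subset TQ$.
\end{remark}

\end{document}
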